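\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}
\numberwithin{equation}{section}

\newcommand\RRR{\mathbb{R}}
\newcommand\id{\mathrm{id}}
\newcommand\Int{\mathrm{Int}\,}
\newcommand\eps{\varepsilon}
\newcommand\Diff{\mathcal{D}(M)}
\newcommand\DiffId{\mathcal{D}_{\id}(M)}
\newcommand\Stab{\mathcal{S}}
\newcommand\Orb{\mathcal{O}}
\newcommand\Ser{\mathcal{R}}
\newcommand\mm{\mathfrak{m}}
\newcommand\AxBd{{\sf(Bd)}}
\newcommand\AxIsol{{\sf(Isol)}}
\newcommand\AxSA{{\sf(SA)}}
\newcommand\AxFibr{{\sf(Fibr)}}
\newcommand\AxAn{{\sf(An)}}

\begin{document}

\title[Functions on surfaces and analytic singularities]
{Functions on surfaces and \\ analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

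\begin{abstract}
Let $M$ be a compact connected surface and $f$ a smooth map from $M$ to the line or the circle which is locally constant on $\partial M$ and has no critical points there.
We prove that the map $h\mapsto f\circ h$ from the diffeomorphism group of $M$ onto the orbit $\Orb(f)$ is a Serre fibration if and only if $f$ is real analytic in some smooth chart at each point.
For every such $f$ and $\chi(M)<0$ we show that the components of $\Orb(f)$ are aspherical, and that $\pi_1\Orb(f)$ is a product of groups associated with the restrictions of $f$ to disks, cylinders and M\"obius bands.
Maksymenko obtained this product under two further assumptions: critical points are isolated and saddles are admissible.
Both are thus removed.
Examples show that, in the absence of the fibration property, the corresponding decomposition of the stabilizer and its relation to $\pi_1\Orb(f)$ can fail, even for isolated critical points.
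\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected smooth surface, possibly non-orientable and with boundary, and $P$ is $\RRR$ or $S^1$.
Diffeomorphisms of $M$ form a group $\Diff$, with identity component $\DiffId$, which acts on $C^\infty(M,P)$ by composition.
The orbit and the stabilizer of a map $f$ are
$$
\Orb(f)=\{f\circ h \mid h\in\Diff\},\qquad
\Stab(f)=\{h\in\Diff\mid f\circ h=f\}.
$$
All these spaces carry $C^\infty$ topologies.
We write $\Orb_f(f)$ and $\Stab_{\id}(f)$ for the path components of $f$ and of $\id_M$, and put $\Stab'(f)=\Stab(f)\cap\DiffId$.
For a closed set $X\subset M$, the elements of $\Stab'(f)$ fixed near $X$ form a subgroup $\Stab'(f,X)$.
If $X$ is a subsurface and $B$ is a component of $\overline{M\setminus X}$, then $\Stab'(f|_B,B\cap X)$ denotes the group of $f$-preserving diffeomorphisms of $B$ isotopic to $\id_B$ relative to a neighbourhood of $B\cap X$.

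Continuing his study of Morse maps \cite{M06}, S.~Maksymenko \cite{M10} considered the following axioms.
\begin{itemize}
\item[\AxBd] \emph{$f$ is locally constant on $\partial M$ and has no critical points there.}
\item[\AxIsol] \emph{$f$ has only finitely many critical points.}
\item[\AxSA] \emph{Each saddle $z$ is admissible: near $z$ there is a vector field annihilating $f$ and vanishing only at $z$, such that every germ of a diffeomorphism at $z$ preserving its orbits is a shift along them by a smooth time function.}
\item[\AxFibr] \emph{The map $p:\Diff\to\Orb(f)$, $p(h)=f\circ h$, is a Serre fibration.}
\end{itemize}

\begin{theorem}\label{th:old}{\rm\cite[Th.~1.7, 1.8]{M10}.}
Let $\chi(M)<0$ and let $f$ satisfy \AxBd, \AxIsol\ and \AxSA.
Then there is a compact subsurface $X$, with $f$ locally constant on $\partial X$, such that the components $B_1,\dots,B_l$ of $\overline{M\setminus X}$ are disks, cylinders and M\"obius bands, and the natural map $\pi_0\Stab'(f,X)\to\pi_0\Stab'(f)$ is an isomorphism.
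If \AxFibr\ holds as well, then
\begin{equation}\label{eq:product}
\pi_1\Orb_f(f)\ \cong\ \prod_{i=1}^{l}\pi_0\Stab'(f|_{B_i},B_i\cap X).
\end{equation}
\end{theorem}

We write $B_i\cap X$ in place of $\partial B_i$, as in \cite[Claim~7.2]{M10}, because a cylinder $B_i$ may contain a component of $\partial M$.

A relative version of \eqref{eq:product} appears in \cite{M12}.
The factors were computed in \cite{M20} for disks and cylinders, and by I.~Kuznietsova and S.~Maksymenko \cite{KM} for M\"obius bands.
The main theorems of these papers assume that near each critical point $f$ is equivalent to a homogeneous polynomial without multiple factors.
E.~Kudryavtseva \cite{K16} described the orbits of functions with singularities of type $A_\mu$, see also \cite{K21}.
B.~Feshchenko \cite{F} found the homotopy type of $\Stab_{\id}(f)$ on orientable surfaces when, besides such homogeneous points, $f$ has disjoint critical circles with normal form $\pm y^m$.
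The usual source of \AxFibr\ is the theorem of F.~Sergeraert \cite{Se}, which requires finite Milnor numbers.

In this paper we determine exactly when \AxFibr\ holds, and prove \eqref{eq:product} without \AxIsol\ and \AxSA.

\subsection{Analytic singularities}
Consider one more axiom.
\begin{itemize}
\item[\AxAn] \emph{Every critical point of $f$ has a $C^\infty$ chart in which $f$ is real analytic.}
\end{itemize}
No compatibility between these charts is required.
The axiom holds for all the classes of singularities just listed and, by finite determinacy, whenever the Milnor numbers are finite.
It also holds for every real analytic map.
Thus it allows isolated points of infinite Milnor number, such as $x(x^2+y^2)^2$, and singular curves of critical points, as for $x^2y^3$ or $(y^2-x^3)^2$.

\subsection{Main results}
The first theorem has no restriction on $\chi(M)$.

\begin{theorem}\label{th:fibr}
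For a smooth map $f:M\to P$ satisfying \AxBd\ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $f$ satisfies \AxAn;
\item[\rm(b)] $p:\Diff\to\Orb(f)$ is a locally trivial principal $\Stab(f)$-bundle;
\item[\rm(c)] $f$ satisfies \AxFibr;
\item[\rm(d)] every path in $\Orb(f)$ starting at $f$ lifts to a path in $\Diff$ starting at $\id_M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:stab}
Let $\chi(M)<0$ and let $f$ be a non-constant map satisfying \AxBd\ and \AxAn.
There is a compact subsurface $X\subset M$ such that:
\begin{enumerate}
\item[\rm(1)] $f$ is locally constant on $\partial X$, and each of the components $B_1,\dots,B_l$ of $\overline{M\setminus X}$ is a disk, a cylinder or a M\"obius band containing critical points of $f$;
\item[\rm(2)] restriction gives an isomorphism of topological groups
$$\Stab'(f,X)\cong\prod_{i=1}^l\Stab'(f|_{B_i},B_i\cap X);$$
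\item[\rm(3)] the inclusion $\Stab'(f,X)\subset\Stab'(f)$ is a weak homotopy equivalence.
\end{enumerate}
Moreover, $\pi_n\Stab_{\id}(f)=0$ for all $n\geq1$.
\end{theorem}

\begin{theorem}\label{th:orb}
Let $\chi(M)<0$ and let $f$ be any non-constant smooth map satisfying \AxBd\ and \AxFibr.
Then \eqref{eq:product} holds for the subsurface $X$ of Theorem~\ref{th:stab}, and $\pi_n\Orb_f(f)=0$ for $n\geq2$.
In particular, this is so for every non-constant real analytic map satisfying \AxBd.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:fibr}, Theorem~\ref{th:stab} applies to $f$.
The map $p$ restricts to a Serre fibration $\DiffId\to\Orb_f(f)$ with fibre $\Stab'(f)$.
Its total space is contractible \cite{EE,ES,G}, so $\pi_n\Orb_f(f)\cong\pi_{n-1}\Stab'(f)$ for $n\geq1$.
These groups are given by Theorem~\ref{th:stab}.
\end{proof}

One would like to discard the assumptions on singularities altogether.
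The last proof rests on two isomorphisms,
$$
\pi_0\Stab'(f,X)\xrightarrow{\ i_0\ }\pi_0\Stab'(f)\xrightarrow{\ j\ }\pi_1\Orb_f(f),
$$
where $j$ sends $h$ to the loop $\{f\circ h_t\}$, for an isotopy $h_t$ from $\id_M$ to $h$.
When $\chi(M)<0$, both maps are defined for every $f$.
Neither has to be bijective.

\begin{theorem}\label{th:examples}
Let $\chi(M)<0$.

{\rm(A)} There is a map $f$ satisfying \AxBd\ and \AxIsol, with only one degenerate critical point, such that the image of $i_0$ has uncountable index for every subsurface $X$ with property {\rm(1)} of Theorem~\ref{th:stab}.

{\rm(B)} There is a map $f$ satisfying \AxBd, \AxIsol\ and \AxSA\ for which $j$ is not injective.
\end{theorem}

By (A), the axiom \AxSA\ cannot simply be deleted from the first half of Theorem~\ref{th:old}.
That half does cover some maps violating \AxAn, such as the one in (B).
We do not determine the homotopy type of $\Orb_f(f)$ when \AxFibr\ fails.

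\subsection{Structure of the paper}
\S\ref{sect:germs} collects facts about analytic germs, and \S\ref{sect:perturb} studies their formal and flat perturbations.
Theorem~\ref{th:fibr} is proved in \S\ref{sect:sections} and \S\ref{sect:necessity}.
In \S\ref{sect:deform} we deform $f$-preserving diffeomorphisms.
Theorem~\ref{th:stab} is proved in \S\ref{sect:stab}, where the choice of $X$ and two topological statements are taken from \cite{M10}.
The examples are given in \S\ref{sect:examples}.

\section{Analytic germs}\label{sect:germs}
The words \emph{small}, \emph{close} and \emph{continuous} refer to $C^\infty$ topologies.
The \emph{order} of a function at a point is the lowest degree in its Taylor series, and the function is \emph{flat} there if this series is zero.
Germs are \emph{equivalent}, $(f',z')\sim(f,z)$, if $f'\circ k=f$ for a germ of a diffeomorphism $k$ with $k(z)=z'$.
A point $z$ is \emph{ordinary of order $m\geq1$} if $f=f(z)\pm y^m$ in some chart $(x,y)$ centred at $z$.
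A point which is not ordinary is \emph{special}.

Let $\Ser=\RRR[[x,y]]$, with maximal ideal $\mm$ and the topology of coefficientwise convergence.

\subsection{Classical facts}\label{sect:facts}
Let $g$ be a non-constant analytic function on a small closed disk $D$ centred at $0\in\RRR^2$, with $g(0)=0$.

\smallskip
(F1) All critical points of $g$ lie in $g^{-1}(0)$.
The set $g^{-1}(0)\setminus\{0\}$ consists of disjoint arcs $\gamma_1,\dots,\gamma_r$, $r\geq0$, called \emph{half-branches}.
Each $\gamma_i$ has a tangent ray at $0$ and consists of ordinary points of the same order $b_i$.
By the \L ojasiewicz inequality there is $N$ such that $\mathrm{dist}(q,\gamma_j)\geq|q|^N$ for $i\neq j$ and $q\in\gamma_i$ near $0$.
See \cite{BM} for background.

\smallskip
(F2) Formally equivalent analytic germs are equivalent, by M.~Artin's approximation theorem \cite{A}.
By a theorem of M.~Shiota, every element of $\Ser$ becomes a polynomial after a formal change of coordinates, see \cite{Sh74} and \cite[\S1]{Sh76}.

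\smallskip
(F3) There is a continuous map assigning to each element of $\Ser$ a smooth function supported in $\Int D$ with that Taylor series, and sending $0$ to $0$.
This follows from Borel's theorem, since a continuous linear surjection of Fr\'echet spaces has a continuous section \cite[Ch.~II]{BP}.

\smallskip
(F4) (Resolution of plane curves.)
There is a composition $\pi:\tilde D\to D$ of point blow-ups, the first one at $0$, which is a diffeomorphism outside the compact curve $E=\pi^{-1}(0)$, such that near each point of $E$
$$\tilde g:=g\circ\pi=\pm x^ay^b,\qquad a\geq1,\ b\geq0,$$
in suitable analytic coordinates.
Near all but finitely many points of $E$ we have $\tilde g^{-1}(0)=E$.
At the remaining points, called \emph{centres}, $E=\{x=0\}$ and $b\geq1$.
We fix disjoint \emph{boxes} $\{|x|,|y|\leq\delta\}\subset\Int\tilde D$ around the centres.
The \emph{half-boxes} $\{x>0\}$ and $\{x<0\}$ correspond bijectively to the half-branches.
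In the half-box $Q_i$ we have $\pi^{-1}(\gamma_i)=\{y=0\}$ and $b=b_i$.

The derivatives of $\pi^{-1}$ at $q$ grow at most polynomially in $1/|q|$, and $|\pi|$ is bounded above and below by multiples of powers of the distance to $E$.
Hence $\pi$ identifies the Fr\'echet space of functions on $D$ flat at $0$ with that of functions on $\tilde D$ flat along $E$.
The same holds for vector fields.

\begin{lemma}\label{lm:continuation}
Let $F$ be a smooth function on a rectangle $J\times J'$ such that $\partial_y^bF$ has no zeros and $\partial_y^{b-1}F$ vanishes on the graph $\Gamma$ of a smooth function $\eta:J\to\Int J'$.

{\rm(i)} If $\partial_y^jF=0$ on $\Gamma$ for all $j<b$, then $F=u\cdot(y-\eta(x))^b$, where $u$ is smooth, has no zeros, and depends continuously on $(F,\eta)$.

{\rm(ii)} Suppose $F$ is the product of a nowhere vanishing smooth function and a function satisfying \AxAn.
If the assumption of {\rm(i)} holds on a subarc of $\Gamma$, then it holds on all of $\Gamma$.
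\end{lemma}
\begin{proof}
(i) is Taylor's formula with integral remainder.

(ii) Every zero of $F$ of order $b$ lies on $\Gamma$.
Suppose a maximal subarc with the given property has an endpoint $q$ interior to $\Gamma$.
By (i), $F$ has order $b$ at all points of this subarc, including $q$.
In some chart $(v,w)$ at $q$ the function $F$ is a non-vanishing multiple of an analytic function $g$ with $\partial_w^bg(q)\neq0$.
The zeros of $g$ of order $b$ lie on the regular analytic curve $\partial_w^{b-1}g=0$ and accumulate at $q$.
By the identity theorem they fill this curve near $q$.
So they form an open arc through $q$, which must lie in $\Gamma$.
This contradicts maximality.
\end{proof}

\subsection{The foliation of $f$}\label{sect:foliation}
Let $f$ be non-constant and satisfy \AxBd\ and \AxAn.
Since $M$ is connected, no germ of $f$ is constant.
By (F1) and compactness, the set $Z$ of special points is finite and every level set is a finite graph.
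The lines $y=\mathrm{const}$ in the charts where $f=c\pm y^m$ define a smooth foliation of $M\setminus Z$.
Its \emph{leaves} are the components of the sets $f^{-1}(c)\setminus Z$.
They are circles, or open arcs with ends in $Z$, and may consist of critical points.

The germs of $f$ at critical points fall into finitely many equivalence classes, called \emph{types}.
For a type $T$ and $f'\in\Orb(f)$ let $\Sigma_T(f')$ be the closure of the set of points at which $f'$ has type $T$.
It is a finite graph, possibly with isolated vertices.

\section{Formal and flat perturbations}\label{sect:perturb}
We treat Taylor series first and flat remainders afterwards, as is done for orbit preserving diffeomorphisms in \cite{Mjets,Mham}.
Let $G$ be the group of formal diffeomorphisms of $(\RRR^2,0)$, and $G^1$ the subgroup of those tangent to the identity.
The action of $G$ on $\Ser/\mm^n$ factors through a real algebraic group.
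Hence its orbits are embedded semialgebraic submanifolds, the orbit maps have local sections, and the frontier of an orbit consists of orbits of smaller dimension.

\begin{lemma}\label{lm:formal}
Let $g\in\mm$, and let $\mathcal{Q}$ be the set of series which are $G$-equivalent to $g$ modulo $\mm^n$ for every $n$.
Then $\mathcal{Q}$ is the $G$-orbit of $g$.
On a neighbourhood of $g$ in $\mathcal{Q}$ there is a continuous map $\psi$ to $G$ with $g'\circ\psi(g')=g$ and $\psi(g)=\id$.
\end{lemma}
\begin{proof}
Let $H_n\subset GL_2(\RRR)$ be the group of linear parts of those $\psi\in G$ which fix $g$ modulo $\mm^n$.
These groups are semialgebraic, so they are Lie groups with finitely many components.
They decrease, hence $H_n=H_{n_0}$ for some $n_0$ and all $n\geq n_0$.

Any $g'\in\mathcal{Q}$ can be moved by an element of $G$ so that $g'\equiv g\bmod\mm^{n_0}$.
For $g'$ near $g$ a local section of the orbit map does this continuously, and does not move $g$.
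Assume this congruence.
If $n\geq n_0$ and $g'\equiv g\circ\psi\bmod\mm^n$, then the linear part of $\psi$ lies in $H_{n_0}=H_n$.
Correcting $\psi$ by an element fixing $g$ modulo $\mm^n$, we obtain:
\begin{equation}\label{eq:unipotent}
\text{for every $n$ there is $\psi\in G^1$ with }g'\equiv g\circ\psi\bmod\mm^n.
\end{equation}
This property of $g'$ is preserved by the action of $G^1$.

Elements of $G^1$ act on $\Ser$ as the operators $e^V$, where $V$ is a formal vector field of order $\geq2$.
The series $Vg$ for such $V$ form an ideal $I$.
Let $L_n$ be the image of $I\cap\mm^n$ in $\mm^n/\mm^{n+1}$.
By the Artin--Rees lemma there is $\ell$ with $I\cap\mm^n\subset\mm^{n-\ell}I$ for $n\geq\ell$.
So we can fix linear maps $\lambda_n$ from $L_n$ to formal vector fields of order $\geq\max(2,n-\ell)$ such that $\lambda_n(w)g\equiv w\bmod\mm^{n+1}$.

Suppose $g'$ satisfies \eqref{eq:unipotent} and $g'-g\in\mm^n$.
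Write $g'\equiv e^Vg\bmod\mm^{n+1}$.
As $V$ raises orders, $e^Vg-g$ and $Vg$ have the same lowest homogeneous part.
Therefore the class $w$ of $g'-g$ lies in $L_n$, and
$e^{-\lambda_n(w)}g'\equiv g\bmod\mm^{n+1}$.
Apply this correction for $n=n_0,n_0+1,\dots$.
The orders of the fields tend to infinity, so the composition converges.
Each of its coefficients is determined after finitely many steps and is continuous in $g'$.
For $g'=g$ all the corrections are trivial.
\end{proof}

Part (i) of the next lemma is close to Shiota's criterion \cite{Sh74} for a smooth germ to be equivalent to an analytic one.

\begin{lemma}\label{lm:flat}
Let $g$ and $D$ be as in \S\ref{sect:facts}, and let $g'=g+\phi$, where $\phi$ is smooth on $D$ and flat at $0$.

{\rm(i)} Suppose there is a germ $k$ of a bi-Lipschitz homeomorphism fixing $0$ such that, for each $i$, the order of $g'$ is at least $b_i$ at all points of $k(\gamma_i)$ near $0$.
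Then $(g',0)\sim(g,0)$.

{\rm(ii)} There is a disk $D'$ centred at $0$ with the following property.
For every small $\phi$ such that $g'$ satisfies \AxAn\ and $(g',0)\sim(g,0)$, there is a diffeomorphism $\kappa_\phi$, supported in $\Int D$ and fixing $0$, with $g'\circ\kappa_\phi=g$ on $D'$.
It depends continuously on $\phi$, and $\kappa_0=\id$.
If $\phi=0$ on a neighbourhood $U$ of $0$, then $\kappa_\phi$ is fixed on a neighbourhood of $0$ depending only on $U$.
\end{lemma}
\begin{proof}
The assumption of (i) holds in case (ii) too, so we treat both together.
In a box we have
$$g'\circ\pi=\pm x^a\Phi,\qquad \Phi=y^b+\psi,$$
where $\psi$ is flat along $x=0$ and continuous in $\phi$.
The equation $\partial_y^{b-1}\Phi=0$ defines a graph $y=\eta(x)$, with $\eta$ flat at $0$.
In case (i) it is defined for small $|x|$.
In case (ii) it is defined for $|x|\leq\delta$, it is small and continuous in $\phi$, and $\partial_y^b\Phi>0$ on the box.

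\emph{Step 1: $\Phi=u\cdot(y-\eta(x))^b$ with $u>0$, near $x=0$ in case {\rm(i)} and on the whole box in case {\rm(ii)}.}
Near a point of $E$ which is not a centre, $(\phi\circ\pi)/\tilde g$ is smooth and vanishes on $E$.
So the zeros of $g'\circ\pi$ outside $E$ can approach $E$ only at centres.
Hence the curve $\pi^{-1}k(\gamma_i)$ tends to a centre within a single half-box $Q_{\sigma(i)}$.
On this curve $|x|$ takes all small positive values, and $y^b=-\psi$, so $y=O(|x|^N)$ for every $N$.

If $\sigma(i)=\sigma(j)$, take points $q\in k(\gamma_i)$ and $q'\in k(\gamma_j)$ with the same coordinate $x$.
Then $|q-q'|=O(|q|^N)$ for every $N$.
Since $k$ is bi-Lipschitz, (F1) gives $i=j$.
Thus $\sigma$ is a permutation.
Since $\partial_y^b\Phi\neq0$ near a centre, $b_i\leq b_{\sigma(i)}$ for all $i$, and therefore $b_i=b_{\sigma(i)}$.
So in every half-box, for every small $|x|$, the function $\Phi$ has a zero of order $b$, necessarily at $y=\eta(x)$.
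Step 1 now follows from Lemma~\ref{lm:continuation}.

\emph{Step 2: construction of $\kappa_\phi$.}
Consider case (ii).
Let $\kappa$ be the time-one map of the field which equals $\beta(x,y)\eta(x)\partial_y$ in each box and is zero elsewhere.
Here $\beta$ is a fixed cutoff function equal to $1$ for $|x|,|y|\leq\delta/2$.
This field is flat along $E$, and $\kappa(x,y)=(x,y+\eta(x))$ for $|x|,|y|\leq\delta/4$.
Fix a compact neighbourhood $\Omega$ of $E$ in which all zeros of $\tilde g$ outside $E$ lie in the sets $\{|x|,|y|<\delta/4\}$.
By Step 1 near the centres, and by flatness near the rest of $E$,
$$g'\circ\pi\circ\kappa=(1+v)\,\tilde g\qquad\text{on }\Omega,$$
where $v$ is smooth, flat along $E$, small, and continuous in $\phi$.

We finish by Moser's path method \cite{Mo}.
Gluing the local fields $\frac1a x\partial_x$ by a partition of unity, and shrinking $\Omega$, we get a fixed field $V$ on $\Omega$ with $V\tilde g=\tilde g$.
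Put
$$G_t=(1+tv)\tilde g,\qquad V_t=-\frac{v}{1+tv+t\,Vv}\,V .$$
Then $\partial_tG_t+V_tG_t=0$.
Multiply $V_t$ by a fixed cutoff function equal to $1$ near $E$, and let $\kappa'$ be the time-one map of the resulting field.
Since $v$ is small, $G_1\circ\kappa'=\tilde g$ on a fixed neighbourhood of $E$.
Both fields used are flat along $E$, so by (F4) the map $\kappa\circ\kappa'$ descends to a diffeomorphism $\kappa_\phi$ of $D$, continuous in $\phi$.
If $\phi=0$ on $U$, then both fields vanish on a neighbourhood of $E$ depending only on $U$.

In case (i) the same formulas define germs along $E$, because $\eta$ and $v$ vanish there.
No smallness is then needed.
\end{proof}

\section{Local sections of the orbit map}\label{sect:sections}
In this section $f$ is non-constant and satisfies \AxBd\ and \AxAn.
Then so does every $f'\in\Orb(f)$.

\begin{lemma}\label{lm:local}
Let $z$ be a critical point of $f$ and $D$ a small disk around it.
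There are a disk $D'$ around $z$ and a continuous map $(f',z')\mapsto k\in\Diff$, defined for all $(f',z')\in\Orb(f)\times M$ close to $(f,z)$ with $(f',z')\sim(f,z)$, such that $k$ is supported in $D$ and $f'\circ k=f$ on $D'$.
It sends $(f,z)$ to $\id_M$.
If $z'=z$ and $f'=f$ on a neighbourhood $U$ of $z$, then $k$ is fixed on a neighbourhood of $z$ depending only on $U$.
\end{lemma}
\begin{proof}
Work in a chart where $g=f-f(z)$ is analytic.
Composing $f'$ with a cut-off translation, we make $z'=z$.
Lemma~\ref{lm:formal} gives a formal diffeomorphism $\psi$ carrying the Taylor series of $f'$ to that of $f$.
Realize $\psi-\id$ by (F3).
After composing with the resulting diffeomorphism, which is close to the identity, $f'-f$ is small and flat at $z$.
Now apply Lemma~\ref{lm:flat}(ii).
If $z'=z$ and $f'=f$ near $z$, then the first two diffeomorphisms are the identity.
\end{proof}

Next we show that critical points cannot merge or be born within the orbit.
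Milnor numbers may be infinite, so we use dimensions of orbits of jets instead.

\begin{lemma}\label{lm:matching}
For every type $T$ the map $f'\mapsto\Sigma_T(f')$ is continuous on $\Orb(f)$ with respect to the Hausdorff metric.
\end{lemma}
\begin{proof}
It suffices to check continuity at $f$.
Let $f_n\to f$ in $\Orb(f)$.
The number $c_T$ of components of $\Sigma_T(f_n)$ is the same as for $f$.
Passing to a subsequence, assume that for every $T$ each of these components converges.
Let $L_T$ be the union of the $c_T$ limits.
We have to show that $L_T=\Sigma_T(f)$.

By Lemma~\ref{lm:formal} and (F2) there is $\ell$ such that two critical germs of $f$ with the same value and equivalent $\ell$-jets have the same type.
Let $d(T)$ be the dimension of the $G$-orbit of the $\ell$-jet of type $T$.
We use induction on $d(T)$.

Let $q\in L_T$.
Then $q$ is a critical point of $f$, of some type $T'$, whose $\ell$-jet lies in the closure of the orbit corresponding to $T$.
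So either $T'=T$, or $d(T')<d(T)$ and the induction hypothesis applies to $T'$.
In both cases $q\in L_{T'}$, that is, $q$ is a limit of points $q_n$ with $(f_n,q_n)\sim(f,q)$.
By Lemma~\ref{lm:local} there are an open disk $D'\ni q$ and $k_n\to\id_M$ with $f_n\circ k_n=f$ on $D'$.
Consequently
\begin{equation}\label{eq:strata}
\Sigma_T(f_n)\cap k_n(D')=k_n\bigl(\Sigma_T(f)\cap D'\bigr).
\end{equation}
Hence $L_T\cap D'=\Sigma_T(f)\cap D'$.
Thus $L_T$ is an open and closed subset of $\Sigma_T(f)$.

Since $\Sigma_T(f)$ is locally connected, \eqref{eq:strata} also shows that two sequences of points of $\Sigma_T(f_n)$ converging to $q$ eventually lie in the same component.
So the $c_T$ limits are pairwise disjoint, and $L_T$ has at least $c_T$ components.
Therefore $L_T=\Sigma_T(f)$.
\end{proof}

\begin{proposition}\label{pr:section}
On a neighbourhood of $f$ in $\Orb(f)$ there is a continuous map $\mathbf{k}$ to $\Diff$ with $f\circ\mathbf{k}(f')=f'$ and $\mathbf{k}(f)=\id_M$.
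If $f'=f$ on a neighbourhood $U$ of $Z$, then $\mathbf{k}(f')$ is fixed on a neighbourhood of $Z$ depending only on $U$.
\end{proposition}
\begin{proof}
Let $z\in Z$.
All maps in $\Orb(f)$ have the same finite number of points of the type of $z$.
By Lemma~\ref{lm:matching}, a map $f'$ close to $f$ has exactly one such point $z'$ near $z$, and $z'$ is continuous in $f'$.
Apply Lemma~\ref{lm:local} in disjoint disks.
We get $k_1\in\Diff$, continuous in $f'$, such that $f''=f'\circ k_1$ equals $f$ on fixed disks $D'_z$, $z\in Z$.

Fix a foliation of $M\setminus Z$ transverse to that of \S\ref{sect:foliation}, for instance the orthogonal one.
Each point of $M\setminus Z$ is the origin of a closed rectangular chart in which $f=c\pm y^m$ and the transverse leaves are the lines $x=\mathrm{const}$.
At boundary points $m=1$ and $y\geq0$.
Cover the complement of smaller disks around $Z$ by finitely many such rectangles, shrunk by one half.

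In each rectangle
$$f''=c\pm Y^m$$
for a smooth function $Y$ which is close to $y$ and continuous in $f''$.
For $m=1$ this is clear.
Let $m\geq2$.
Then $\partial_y^mf''\neq0$, and $\partial_y^{m-1}f''$ vanishes on the graph of a small function $\eta$.
By Lemma~\ref{lm:matching}, near the origin $f''$ has an ordinary point of order $m$ with value $c$, and hence an arc of such points.
Lemma~\ref{lm:continuation} gives $f''=c\pm u\,(y-\eta(x))^m$ with $u$ close to $1$, and we put $Y=u^{1/m}(y-\eta(x))$.

Define $k_2(x,y)=(x,Y(x,y))$ on the shrunk rectangle, so that $f\circ k_2=f''$.
If $Y_1^m=Y_2^m$ and $\partial_yY_1,\partial_yY_2>0$, then $Y_1=Y_2$.
So $k_2$ is the only map close to the identity which moves points along short transverse segments and carries $f$ to $f''$.
Therefore these local maps agree on overlaps and extend by the identity over the disks $D'_z$.
They are also fixed on $\partial M$: there $f''$ is close to $f$ and takes values in the finite set $f(\partial M)$, so $f''=f$.
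We obtain a diffeomorphism $k_2$ of $M$, and put $\mathbf{k}(f')=k_2\circ k_1^{-1}$.
The last assertion follows from that of Lemma~\ref{lm:local}.
\end{proof}

\section{Proof of Theorem~\ref{th:fibr}}\label{sect:necessity}
For constant $f$ all four conditions hold, so let $f$ be non-constant.
Under (a), translates of the section $\mathbf{k}$ give local sections of $p$ near every point of $\Orb(f)$, which yields (b).
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are standard.
From now on assume (d). We will deduce (a).

\begin{claim}\label{clm:lifts}
For every neighbourhood $\mathcal{N}$ of $\id_M$ in $\Diff$ there is a neighbourhood $\mathcal{W}$ of $f$ in $\Orb(f)$ such that each path in $\mathcal{W}$ starting at $f$ has a lift in $\mathcal{N}$ starting at $\id_M$.
\end{claim}
\begin{proof}
Otherwise there are paths $\alpha_n$ without such lifts which start at $f$ and converge uniformly to $f$.
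Define a path $\alpha$ with $\alpha(0)=f$ which runs along $\alpha_n$ and back on $[\frac1{n+1},\frac1n]$.
Let $k$ be a lift of $\alpha$ with $k(0)=\id_M$.
Then $k(\frac1{n+1})\in\Stab(f)$.
So on the first half of that interval $k(\frac1{n+1})^{-1}\circ k(t)$ is a lift of $\alpha_n$ starting at $\id_M$.
For large $n$ it lies in $\mathcal{N}$, a contradiction.
\end{proof}

\begin{claim}\label{clm:noflat}
There is no point $z$ at which $f-f(z)$ is flat.
\end{claim}
\begin{proof}
Such points form a closed proper subset of $M$ contained in $\Int M$.
Suppose it is non-empty, and let $z$ be a point of its frontier.
Then $f$ is non-constant on every neighbourhood of $z$.
By Sard's theorem there are points $w\neq z$ arbitrarily close to $z$ such that $f(w)$ is a regular value.

Take a non-increasing smooth function $\beta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.
In a chart at $z$ put $r=|w-z|$ and
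$$h_t(q)=w+\bigl(1-t\beta(|q-w|/r)\bigr)(q-w),\qquad 0\leq t<1.$$
These are diffeomorphisms supported within distance $2r$ of $z$.
Their derivatives are bounded by powers of $1/r$, uniformly in $t$.
By flatness, $f\circ h_t\to f$ uniformly in $t$ as $r\to0$.

Take $\mathcal{N}$ such that the inverses of its elements are bounded in $C^1$, and fix $w$ so that $f\circ h_t\in\mathcal{W}$ for all $t<1$.
By Claim~\ref{clm:lifts}, $f\circ h_t=f\circ k_t$ for some $k_t\in\mathcal{N}$.
The differential of the left side at $w$ is $(1-t)\,df(w)$, which tends to $0$ as $t\to1$.
That of the right side is bounded away from $0$, since $k_t(w)$ lies in the compact regular level set $f^{-1}(f(w))$.
This is a contradiction.
\end{proof}

Let $z$ be a critical point.
If it is ordinary, there is nothing to prove, so suppose it is special.

\begin{claim}\label{clm:rigid}
Every path $z_t$ with $z_0=z$ and $(f,z_t)\sim(f,z)$ is constant.
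\end{claim}
\begin{proof}
Let $m$ be the order of $f-f(z)$ at $z$, which is finite by Claim~\ref{clm:noflat}.
Choose coordinates with $\partial_y^mf(z)\neq0$.
Near $z$ the path lies on the regular curve $\partial_y^{m-1}f=0$.
If the path is non-constant, it covers an arc of this curve.
By Lemma~\ref{lm:continuation}(i) the interior points of that arc are ordinary.
Then $z$ is ordinary too, a contradiction.
\end{proof}

By (F2), (F3) and Claim~\ref{clm:noflat} there is a chart at $z$ in which
$$f-f(z)=g+\phi,$$
where $g$ is a non-constant polynomial and $\phi$ is flat.
It remains to verify the assumption of Lemma~\ref{lm:flat}(i), which is void if $g$ has no half-branches.
We will push the half-branches towards $z$ by diffeomorphisms preserving $g$.
This changes $f$ very little, and in the limit removes $\phi$ along the half-branches.

In each half-box use the coordinates $(s,y)$, where $s=-\log|x|$.
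Take a smooth function $\beta(s,y)$ with compact support in $(0,3)\times(-\delta,\delta)$ and equal to $1$ on $[1,2]\times\{0\}$.
For a large integer $j$ let $h_j^t$ be the flow of the field given in all half-boxes by
$$\beta(s-j,y)\Bigl(\partial_s+\frac ab\,y\,\partial_y\Bigr).$$
This field annihilates $\tilde g$ and vanishes near $E$.
So we may regard $h_j^t$ as a diffeomorphism of $M$ which is supported in the chart, preserves $g$, and is fixed near $z$.
For a large $n$, to be chosen below, put
$$H_{n-1}=\id_M,\qquad H_j=h_j^1\circ H_{j-1}\quad(j\geq n).$$
Since $h_j^1(j+1,0)=(j+2,0)$, we have
\begin{equation}\label{eq:push}
H_j\{y=0,\ s\geq n+1\}=\{y=0,\ s\geq j+2\}.
\end{equation}

In the coordinates $(s,y)$ the maps $h_j^t$ for different $j$ are conjugate by translations.
So their derivatives of orders $1,\dots,\ell$ are bounded independently of $j$ and of $t\in[0,1]$.
The chain rule is linear in the derivatives of the outer map.
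Adding inner factors one at a time, we see that these derivatives of $H_j$ are at most $C_\ell^{\,j}$, with $C_\ell$ independent of $n$.
On the other hand, on $\{s\geq j\}$ the function $\phi\circ\pi$ and each of its derivatives are $O(e^{-Nj})$ for every $N$.

Consider the difference
$$f\circ h_j^t\circ H_{j-1}-f\circ H_{j-1}=(\phi\circ h_j^t-\phi)\circ H_{j-1},\qquad t\in[0,1].$$
The bracket is supported in $\{j\leq s\leq j+3\}$.
So the whole expression has $C^\ell$ norm $O(e^{-Nj})$ in the coordinates $(s,y)$, for all $\ell$ and $N$.
It is supported in $\{s\leq j+3\}$, where the return to the coordinates $(x,y)$ costs a factor $O(e^{\ell j})$.
By (F4) its $C^\ell$ norm on $M$ is at most $C'_\ell\,2^{-j}$, with $C'_\ell$ independent of $n$, $j$ and $t$.

Take $\mathcal{N}$ such that its elements and their inverses are bounded in $C^L$, where $L=\max b_i$.
Summing the last estimate, fix $n$ so large that all the maps $f\circ h_j^t\circ H_{j-1}$ lie in $\mathcal{W}$.
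They form a path from $f$ to each $f\circ H_j$.
By Claim~\ref{clm:lifts} there is $k_j\in\mathcal{N}$ with
$$f\circ k_j=f\circ H_j.$$
All maps on this path equal $f$ near $z$.
Hence the trajectory of $z$ under the lift is constant by Claim~\ref{clm:rigid}, and $k_j(z)=z$.
A subsequence of $k_j$ converges uniformly to a bi-Lipschitz homeomorphism $k$ fixing $z$.

Let $q\in\gamma_i$ with $s(q)\geq n+1$.
By \eqref{eq:push} and the estimates above, every jet of $\phi\circ H_j$ at $q$ tends to zero.
Hence so does the $(b_i-1)$-jet at $q$ of $f\circ k_j-f(z)=g+\phi\circ H_j$.
As the maps $k_j^{-1}$ are bounded in $C^L$, the $(b_i-1)$-jet of $f-f(z)$ at $k_j(q)$ tends to zero as well.
Thus $g+\phi$ has order at least $b_i$ at $k(q)$.
By Lemma~\ref{lm:flat}(i), $f-f(z)$ is equivalent to $g$ at $z$.
This proves (a). \qed

\section{Deformations of diffeomorphisms preserving $f$}\label{sect:deform}
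Again let $f$ be non-constant and satisfy \AxBd\ and \AxAn.
The following proposition takes the place of \AxSA.
For a single germ at a singularity of type $A_k$, compare \cite[Lm.~2.4]{MV}.

\begin{proposition}\label{pr:germs}
Let $Z_0\subset Z$, and let $U$ be a neighbourhood of $Z_0$.
Let $\{h_u\}$ be a continuous family in $\Stab(f)$ with compact parameter space.
Suppose that $h_u(z)=z$ and the tangent map $T_zh_u$ has positive eigenvalues for all $u$ and $z\in Z_0$.
Then the family is homotopic in $\Stab(f)$ to a family fixed on a common neighbourhood of $Z_0$.
The homotopy does not move those $h_u$ which are fixed on $U$.
\end{proposition}
\begin{proof}
Take $z\in Z_0$ and a chart where $g=f-f(z)$ is analytic.
The map $h_u$ induces an automorphism $A$ of the algebra $\Ser/\mm^n$.
Its eigenvalues are products of eigenvalues of $T_zh_u$, so they are positive.
Hence $A$ has a principal logarithm, which is continuous in $u$ and annihilates the fixed vector $g$.

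The operators $A^t=e^{t\log A}$ are algebra automorphisms for all real $t$.
Indeed, each coordinate of $A^t(vw)-A^t(v)A^t(w)$ has the form $\sum p_j(t)e^{a_jt}$, with polynomials $p_j$ and real $a_j$.
It vanishes at all integers, so it vanishes identically.
Thus $\log A$ is a derivation.
These derivations are compatible for different $n$.
They define a formal vector field $V_u$, vanishing at $0$ and continuous in $u$, such that $V_ug=0$ and the time-one map of $V_u$ is the Taylor series of $h_u$.

Write $dg=g_0\,(g_1\,dx+g_2\,dy)$, with analytic germs $g_i$ and $g_1,g_2$ coprime.
The ideal $(g_1,g_2)$ has finite codimension, so $g_1,g_2$ are also coprime in $\Ser$.
Therefore $V_u=\sigma_uF$, where $F=-g_2\partial_x+g_1\partial_y$ and $\sigma_u\in\Ser$.
Each coefficient of $\sigma_u$ is a linear function of finitely many coefficients of $V_u$.
By (F3), realize $\sigma_u$ continuously by a smooth function supported near $z$.
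The flow of the resulting field $\sigma_uF$ preserves $f$.
Composing $h_u$ with this flow for times from $0$ to $-1$, we make $h_u-\id$ flat at $z$.
Do this for each $z\in Z_0$.

Let $\beta$ be a cutoff function equal to $1$ near $0\in\RRR^2$.
In the charts at the points of $Z_0$ put
$$h_{u,t}(q)=q+t\,\beta(q/\eps)\,(h_u(q)-q),$$
and extend by the identity.
By flatness, $h_{u,t}\to\id_M$ as $\eps\to0$, uniformly in $u$ and $t\in[0,1]$.
Fix $\eps$ so small that the $h_{u,t}$ are diffeomorphisms supported in $U$ and all $f\circ h_{u,t}$ lie in the domain of the section $\mathbf{k}$.
Then
$$r_{u,t}=h_{u,t}\circ\mathbf{k}(f\circ h_{u,t})^{-1}\in\Stab(f),\qquad r_{u,0}=\id_M.$$
We have $f\circ h_{u,1}=f$ on a neighbourhood of $Z$ independent of $u$.
By Proposition~\ref{pr:section}, $r_{u,1}=h_u$ on a common neighbourhood of $Z_0$.
So $r_{u,t}^{-1}\circ h_u$ completes the homotopy.
If $h_u$ is fixed on $U$, then $\sigma_u=0$ and $r_{u,t}=\id_M$.
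\end{proof}

\subsection{Shift fields}
Away from $Z$ we use a variant of the shift functions of \cite{M03,M06} which needs no orientation of the leaves.
Fix a Riemannian metric.
For a vector $\xi$ tangent to a leaf, let $\exp\xi$ be the endpoint of the path of length $|\xi|$ in that leaf with initial direction $\xi$, if this path exists.
For a zero vector, $\exp$ gives its base point.

Let $W\subset M$ be a compact subsurface bounded by regular level circles, such that each component of $W$ meets $Z$.
A \emph{shift field} of $h\in\Stab(f)$ on $W$ is a smooth field $\xi$ on $W$, tangent to the leaves and vanishing near $Z\cap W$, such that $h=\exp\xi$ on $W$.

\begin{lemma}\label{lm:shift}
{\rm(i)} A shift field is unique if it exists.

{\rm(ii)} Let $\{h_u\}$ be a continuous family in $\Stab(f)$ with connected parameter space, fixed on a common neighbourhood of $Z\cap W$.
If one $h_u$ has a shift field on $W$, then all do, and these fields are continuous in $u$.

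{\rm(iii)} Let $\xi$ be a shift field on $W$, and let $\mu:M\to[0,1]$ be smooth, constant on leaves and zero near $\overline{M\setminus W}$.
Then $\exp(\mu\xi)\in\Stab(f)$.
\end{lemma}
\begin{proof}
(i) Two shift fields agree on an open and closed subset of $W\setminus Z$, and they agree near $Z$.

(ii) For $u'$ near $u$, the map $h_{u'}\circ h_u^{-1}$ is close to the identity.
In a chart where $f=c\pm y^m$ it preserves $y^m$, and hence $y$.
Finitely many such charts cover the part of $W$ outside the common neighbourhood.
So this map and its inverse have small shift fields, continuous in $u'$.
Concatenating paths in leaves, we see that $h_u$ has a shift field if and only if $h_{u'}$ has one, and that the dependence is continuous.

(iii) In an arc length parameter $s$ on a leaf, $h$ is $s\mapsto s+\xi(s)$.
The quantity $1+\xi'$ does not depend on the orientation of the leaf and is continuous on $W$.
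It has no zeros and equals $1$ near $Z$, so it is positive.
Hence $1+\mu\xi'>0$, and $\exp(\mu\xi)$ maps each leaf diffeomorphically onto itself.
In the transverse direction it acts by holonomy, and near $Z$ it is the identity.
So it is a diffeomorphism preserving $f$.
\end{proof}

\section{Proof of Theorem~\ref{th:stab}}\label{sect:stab}

\subsection*{Construction of $X$}
A \emph{critical component} is a component $K$ of a level set containing critical points.
There are finitely many of them.
For a small $\eps>0$, the same for all $K$, the \emph{atom} $R_K$ is the component of $f^{-1}[f(K)-\eps,f(K)+\eps]$ containing $K$.
The atoms are disjoint regular neighbourhoods of the graphs $K$ in $\Int M$.
The rest of $M$ consists of cylinders fibred by regular level circles.

Consider the disks in $M$ bounded by boundary circles of atoms.
Since $M\neq S^2$, any two are nested or disjoint.
A maximal one adjoins an atom from the outside, since an adjoining cylinder would enlarge it and $M$ is not a disk.
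If $R_K$ lies in none of these disks, let $N_K$ be its union with the adjoining maximal disks.
Then $M$ is the union of the disjoint surfaces $N_K$ and some cylinders.
No boundary circle of $N_K$ bounds a disk.
Hence $\chi(N_K)\leq0$ and $\pi_1N_K\to\pi_1M$ is injective.
Its image is also the image of $\pi_1K$.

Call $K$ \emph{large} if $N_K$ is defined and $\chi(N_K)<0$.
Large components exist, because $\sum\chi(N_K)=\chi(M)<0$.
Each is a graph with non-empty vertex set $K\cap Z$, whose edges are leaves.
Let $R$ be the union of their atoms.
A component of $\overline{M\setminus R}$ is either a disk, or a surface with boundary glued along circles from pieces with $\chi=0$.
In the second case it is a cylinder or a M\"obius band.

Let $X$ be the union of $R$ and of those components of $\overline{M\setminus R}$ which contain no critical points.
The latter are cylinders fibred by level circles.
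Property (1) is now clear.
The set $Z_0=Z\cap X$ consists of the vertices of the large components, and it meets every component of $X$.

\smallskip
We need two purely topological results of \cite{M10}, which extend work of W.~Jaco and P.~Shalen \cite{JS}.
Let $K\subset\Int M$ be a connected finite graph, and let $N$ be the union of a regular neighbourhood of $K$ with all complementary disks.
Suppose $\chi(N)<0$, and let $h$ be a homeomorphism of $M$ homotopic to the identity.
Then:
\begin{itemize}
\item $h(N)\cap N\neq\varnothing$ \cite[Pr.~4.5(A)]{M10};
\item if $h$ preserves $N$, $K$ and the vertex set of $K$, then it fixes each vertex and preserves each edge with its orientation \cite[Th.~5.3(1)]{M10}.
\end{itemize}

For $h\in\DiffId$ let $\tilde h$ be the lift to the universal cover $\tilde M$ obtained from an isotopy to the identity.
It preserves orientation and commutes with deck transformations.

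\begin{claim}\label{clm:vertices}
Let $h\in\Stab'(f)$.
Then $h$ preserves every oriented edge of every large component, and $\tilde h$ fixes all points over $Z_0$.
For $z\in Z_0$ the eigenvalues of $T_zh$ are positive.
\end{claim}
\begin{proof}
The map $h$ permutes the disjoint surfaces $N_K$ with $K$ large.
By the results just quoted it preserves each of them, and also each vertex and oriented edge of $K$.

Let $\tilde z$ lie over $z\in K\cap Z$, and let $\tilde K$ be the component of the preimage of $K$ through $\tilde z$.
Write $\tilde h(\tilde z)=\alpha\tilde z$ with a deck transformation $\alpha$.
The lift $\alpha^{-1}\tilde h$ fixes $\tilde z$, and so, edge by edge, all vertices of $\tilde K$.
For each deck transformation $\alpha'$ preserving $\tilde K$ we get
$$\alpha\alpha'\tilde z=\tilde h(\alpha'\tilde z)=\alpha'\alpha\tilde z.$$
Thus $\alpha$ centralizes a copy of the non-cyclic group $\pi_1N_K$.
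As $\chi(M)<0$, non-trivial elements of $\pi_1M$ have cyclic centralizers.
So $\alpha=1$.

It follows that $\det T_zh>0$.
Moreover $T_zh$ preserves the tangent ray of each half-branch at $z$.
Hence both eigenvalues are positive.
\end{proof}

Let $W$ be obtained from $X$ by slightly increasing $\eps$ in the atoms of the large components.
It is invariant under $\Stab(f)$.

\begin{claim}\label{clm:field}
If $h\in\Stab'(f)$ is fixed near $Z_0$, then it has a shift field on $W$.
\end{claim}
\begin{proof}
Let $e$ be an edge of a large component $K$, consisting of points of order $m$.
On $e$ define $\xi$ by the unique path in $e$ from $q$ to $h(q)$.
Near $e$ the leaves are the levels of the submersion $\pm|f-f(K)|^{1/m}$, where the sign depends on the side of $e$.
The map $h$ is fixed near the ends of $e$, so it preserves the sides, and hence this submersion.
Therefore $\xi$ extends smoothly to a neighbourhood of $K$, with $\exp\xi=h$ and $\xi=0$ near the vertices.

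After the large components are removed from $W$, there remain cylinders $C\cong S^1\times J$ whose leaves are the circles $S^1\times\{t\}$.
At least one end of $C$ adjoins a large component and passes by a vertex.
So $h$ is fixed on an open subset of $C$, and therefore preserves $C$ and each of its leaves.
Smooth fields $\xi$ on $C$ with $\exp\xi=h$ correspond to lifts of $h|_C$ to $\RRR\times J$.
Thus $\xi$ extends from such an end over all of $C$.

Suppose both ends of $C$ adjoin large components.
Then the core of $C$ does not bound a disk, so $\RRR\times J$ embeds in $\tilde M$.
Near the lifts of vertices we have $\xi=0$ and, by Claim~\ref{clm:vertices}, $\tilde h=\id$.
So the extensions from both ends correspond to the restriction of $\tilde h$, and they coincide.
\end{proof}

\subsection*{Proof of (2)}
It suffices to show that for $h\in\Stab'(f,X)$ and $B=B_i$ the map $h|_B$ is isotopic to the identity relative to a neighbourhood of $B\cap X$.
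This is automatic if $B$ is a disk, a M\"obius band, or a cylinder with one boundary circle in $\partial M$ \cite{Sm,Ep}.
Let $B$ be a cylinder with $\partial B\subset X$.
Its core does not bound a disk, so $B$ lifts to a strip in $\tilde M$.
By Claim~\ref{clm:vertices}, $\tilde h$ is fixed over $X$, and so on both sides of this strip.
Hence $h|_B$ represents the zeroth power of the Dehn twist.

\subsection*{Proof of (3)}
Let $n\geq0$, and let $u\mapsto h_u$ be a map of pairs
$$(D^n,\partial D^n)\to(\Stab'(f),\Stab'(f,X)).$$
We must deform it, through maps of pairs, into $\Stab'(f,X)$.
By Claim~\ref{clm:vertices} we can apply Proposition~\ref{pr:germs} with $U=\Int X$.
So assume that all $h_u$ are fixed on a common neighbourhood of $Z_0$.
By Claim~\ref{clm:field} and Lemma~\ref{lm:shift} they have shift fields $\xi_u$ on $W$, continuous in $u$.
For $u\in\partial D^n$ uniqueness gives $\xi_u=0$ near $X$.
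Take $\mu$ as in Lemma~\ref{lm:shift}(iii), equal to $1$ near $X$.
Then
$$\bigl(\exp(t\mu\xi_u)\bigr)^{-1}\circ h_u,\qquad t\in[0,1],$$
is the required deformation.

\subsection*{Homotopy groups of $\Stab_{\id}(f)$}
We begin with a general observation about surfaces with $\chi(M)<0$.

\begin{claim}\label{clm:turn}
If a loop $h_t$ in $\DiffId$ based at $\id_M$ fixes a point $z\in\Int M$, then the loop $T_zh_t$ is null-homotopic in $GL_2(\RRR)$.
\end{claim}
\begin{proof}
As $\DiffId$ is contractible, this loop is null-homotopic in the frame bundle of $M$.
As $\pi_2M=0$, the fundamental group of the fibre injects into that of the bundle.
\end{proof}

Let $\{h_u\}$, $u\in S^n$, $n\geq1$, be a family in $\Stab(f)$ with $h_{u_0}=\id_M$.
Each $z\in Z$ is fixed by all $h_u$.
Take a chart at $z$ where $g=f-f(z)$ is analytic.
The maps $A_u=T_zh_u$ preserve the lowest homogeneous part of $g$.
By connectedness they preserve each of the finitely many complex lines on which it vanishes.
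If one of these lines is real, then the eigenvalues of $A_u$ are real, and by continuity positive.

Otherwise that homogeneous part is definite, and in suitable linear coordinates all $A_u$ are rotations.
If they are not all trivial, then some $A_u$ has infinite order.
The semisimple part of the Jordan decomposition of the Taylor series of this $h_u$ preserves $g$ and is formally linearizable.
So in some formal coordinates $g$ is a series in $x^2+y^2$, and it is formally equivalent to $\pm(x^2+y^2)^m$.
By (F2) we may assume that $g=\pm(x^2+y^2)^m$.
Then $A_u$ is the rotation by an angle $\theta(u)$, with $\theta:S^n\to\RRR$ continuous and $\theta(u_0)=0$.
For $n=1$ this uses Claim~\ref{clm:turn}.
Compose $h_u$ with the maps $q\mapsto e^{-it\theta(u)\beta(|q|)}q$, $t\in[0,1]$, where $q=x+iy$ and $\beta$ is a cutoff function equal to $1$ near $0$.
These maps preserve $f$, and at $t=1$ all $A_u$ become trivial.

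Now Proposition~\ref{pr:germs} applies to the whole set $Z$.
So assume that all $h_u$ are fixed on a common neighbourhood of $Z$.
Since $Z\neq\varnothing$ and $h_{u_0}=\id_M$, Lemma~\ref{lm:shift} with $W=M$ gives shift fields $\xi_u$ continuous in $u$.
The homotopy $\exp(t\xi_u)$ contracts the family.
This completes the proof of Theorem~\ref{th:stab}. \qed

\section{Proof of Theorem~\ref{th:examples}}\label{sect:examples}
We construct real-valued functions.
For $P=S^1$ compose them with the covering $\RRR\to S^1$.
The next lemma gives a diffeomorphism very close to the identity which preserves a violently oscillating foliation.
It is in the spirit of the conjugation method of D.~Anosov and A.~Katok \cite{AK}.

\begin{lemma}\label{lm:wiggle}
For small $\eps>0$ there are diffeomorphisms $\Psi_\eps$ and $C_\eps$ of $\RRR^2$, supported in $[-7,7]^2$, such that:
\begin{enumerate}
\item[\rm(i)] $C_\eps$ preserves $y$, and $C_\eps(x,0)=(x+\eps,0)$ for $|x|\leq1$;
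\item[\rm(ii)] $\Psi_\eps(x,0)=(x,\sin(2\pi x/\eps))$ for $|x|\leq1$;
\item[\rm(iii)] $H_\eps=\Psi_\eps C_\eps\Psi_\eps^{-1}\to\id$ in $C^\infty$ as $\eps\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_j:\RRR\to[0,1]$ be smooth, equal to $1$ on $[-j,j]$ and to $0$ outside $[-j-1,j+1]$.
Let $\varphi^t$ be the flow of $\beta_1(y)\,y\,\partial_y$ on $\RRR$.
Put
\begin{align*}
A(x,y)&=\bigl(x,\ \varphi^{\beta_1(x)/\sqrt\eps}(y)\bigr),\\
B(x,y)&=\bigl(x,\ y+e^{-1/\sqrt\eps}\beta_4(x)\beta_1(y)\sin(2\pi x/\eps)\bigr),\\
C_\eps(x,y)&=\bigl(x+\eps\beta_6(x)\beta_6(y),\ y\bigr),
\end{align*}
and $\Psi_\eps=A\circ B$.
Properties (i) and (ii) are immediate.
Both $B$ and $C_\eps$ tend to the identity in $C^\infty$.

If $|x|\geq3$ or $|y|\geq2$, then $A$ plays no role and $H_\eps=BC_\eps B^{-1}$.
On the remaining rectangle $BC_\eps B^{-1}=C_\eps$ by periodicity, so
$$H_\eps(x,y)=\bigl(x+\eps,\ \varphi^{(\beta_1(x+\eps)-\beta_1(x))/\sqrt\eps}(y)\bigr).$$
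Both expressions tend to the identity in $C^\infty$.
\end{proof}

\subsection*{Proof of (A)}
Since $\chi(M)<0$, there is a $\pi_1$-injective pair of pants in $\Int M$.
Choose a Morse function $f_0$ satisfying \AxBd\ for which a figure-eight spine $K$ of these pants is a component of $f_0^{-1}(0)$.
Let $z$ be its only vertex.
Take a chart at $z$ in which $f_0=xy$.
Let $\nu$ be a positive smooth function on $\RRR^2\setminus\{0\}$, homogeneous of degree $2$ and equal to $xy$ in an open sector $\Lambda$ around the ray $x=y>0$.
After multiplying $f_0$ by a constant we may assume that the chart contains $\{\nu\leq1\}$.

Choose embeddings $\iota_n:[-8,8]^2\to\Lambda\cap\{\nu<1\}$, with disjoint images converging to $z$, which carry horizontal segments into hyperbolas $xy=\mathrm{const}$.
Choose $\eps_n\to0$ so small that the following two conditions hold.

First, $h_n=\iota_nH_{\eps_n}\iota_n^{-1}$ is within $2^{-n-2}$ of the identity in $C^n$.
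Then for each $I\subset\mathbb{N}$ the product $h_I=\prod_{n\in I}h_n$ is a diffeomorphism of $M$, isotopic to the identity by linear interpolation in the chart.

Second, consider the curve $x\mapsto\iota_n(x,\sin(2\pi x/\eps_n))$.
Let $v_n$ be its unit tangent vector at $q_n=\iota_n(0,0)$, and let $v_n^\pm$ be those at $q_n^\pm=\iota_n(\pm\eps_n/2,0)$.
We require $|v_n+v_n^\pm|<1/n$.
This holds for small $\eps_n$, because before $\iota_n$ is applied the directions are $(1,2\pi/\eps_n)$ and $(1,-2\pi/\eps_n)$.

Let $\Psi$ be the product of all $\iota_n\Psi_{\eps_n}\iota_n^{-1}$.
It is a homeomorphism of $M$ and a diffeomorphism of $M\setminus\{z\}$.
For $j\geq0$ take a smooth non-decreasing function $\rho_j$ equal to $0$ on $[0,2^{-j-1}]$ and to $1$ on $[2^{-j},\infty)$.
Put $\rho=\sum\delta_j\rho_j$, where $\delta_j>0$ and $\sum\delta_j=1$.
Define
$$f=\bigl(xy\,\rho(\nu)\bigr)\circ\Psi^{-1}$$
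in the chart, and $f=f_0$ outside it.
Each function $(xy\,\rho_j(\nu))\circ\Psi^{-1}$ vanishes near $z$, so it is smooth.
Hence $f$ is smooth if the $\delta_j$ decrease fast enough.

Off the axes, the radial derivative of $xy\,\rho(\nu)$ is non-zero.
On the axes, away from $z$, its differential is $\rho(\nu)\,d(xy)\neq0$.
So $f$ has the same critical points as $f_0$, and only $z$ is degenerate.
In $\Lambda$ the function $xy\,\rho(\nu)$ depends only on $xy$.
By Lemma~\ref{lm:wiggle}(i), therefore, $h_I\in\Stab'(f)$.

\begin{claim}\label{clm:cosets}
If the symmetric difference $I\triangle I'$ is infinite, then $h_I^{-1}h_{I'}$ is not isotopic in $\Stab(f)$ to a diffeomorphism fixed near $z$.
\end{claim}
\begin{proof}
Suppose $k_t$ is a path in $\Stab(f)$, with $k_0$ fixed near $z$ and $k_1=h_I^{-1}h_{I'}$.
Each $k_t$ fixes $z$ and preserves the germs of the four half-axes.
So $T_zk_t$ is diagonal with positive entries.

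For large $n\in I\triangle I'$, the path $k_t(q_n)$ runs in a regular level circle from $q_n$ to one of the points $\iota_n(\pm\eps_n,0)$.
All $k_t$ preserve this circle and its orientation.
The path must pass through $q_n^+$ or $q_n^-$ at some time $t_n$.
Then $T_{q_n}k_{t_n}(v_n)$ is a positive multiple of $v_n^+$ or of $v_n^-$.
Pass to a subsequence with $t_n\to t$ and $v_n\to v$.
In the limit $T_zk_t(v)$ is a non-negative multiple of $-v$, which is impossible.
\end{proof}

Let $X$ be any subsurface with property (1).
If $K$ meets $\partial X$, then a circle of $\partial X$ lies in $K$, and so it contains $z$.
Otherwise $K$ lies in $X$ or in some $B_i$.
The latter is impossible, because $\pi_1B_i$ is cyclic.
So $z\in X$ in all cases.
By Claim~\ref{clm:cosets}, the maps $h_I$ and $h_{I'}$ represent different cosets of the image of $i_0$ whenever $I\triangle I'$ is infinite.
This gives uncountably many cosets. \qed

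\subsection*{Proof of (B)}
Choose $f$ satisfying \AxBd\ which equals $\exp(-1/(x^4+y^4))$ in a chart at a point $z$, and whose other critical points are non-degenerate.
It satisfies \AxIsol\ and, since non-degenerate saddles are admissible \cite[\S1]{M10}, also \AxSA.

Let $h_1\in\Stab(f)$ be a Dehn twist along the level curves in an annulus around $z$ in this chart.
Rotating the inner disk gives an isotopy $h_t$ from $\id_M$ to $h_1$, supported in a disk of the chart and fixing $z$, during which $T_zh_t$ makes one full turn.

Suppose there is a path $k_t$ in $\Stab(f)$ from $\id_M$ to $h_1$.
The maps $T_zk_t$ preserve $x^4+y^4$, so they lie in a finite group and are all trivial.
Then the loop $k_t^{-1}h_t$ contradicts Claim~\ref{clm:turn}.
Thus $[h_1]\neq1$ in $\pi_0\Stab'(f)$.

For $0<r\leq1$ put $h_{r,t}(q)=r\,h_t(q/r)$.
By homogeneity $h_{r,1}$ preserves $x^4+y^4$, so $t\mapsto f\circ h_{r,t}$ is a loop in $\Orb(f)$ based at $f$.
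The maps $h_{r,t}$ are supported within distance $O(r)$ of $z$, and their derivatives are bounded by powers of $1/r$.
Since $f$ is flat at $z$, these loops converge uniformly to the constant loop as $r\to0$.
Hence $j[h_1]=1$. \qed

\end{document}
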